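# The toric Abel-inverse theorem: an elementary proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weimann's toric Abel-inverse theorem asserts that an analytic hypersurface is algebraic, and a top-degree form on it is rational, once the trace of the form is rational in the constant coefficients of the moving curves. We show that this is false as printed, already for lines in $\mathbb P^2$, and give an elementary proof of the sharp statement. The hypersurface is always algebraic. The form is rational unless the curves are straight lines and the hypersurface contains $n+1$ hyperplanes through a common affine subspace of codimension two.

## 1. Introduction

### Setting

Let $X$ be a smooth complete toric variety of dimension $n\ge2$, and put $d=n-1$. Let $E=L_1\oplus\dots\oplus L_d$ be a sum of globally generated line bundles. Fix a toric chart $\mathbb C^n\subset X$ and put $D=X\setminus\mathbb C^n$. In this chart the sections of $L_i$ are the polynomials $l_i=\sum_{m\in P_i}a_{im}x^m$, for a finite set $P_i\subset\mathbb N^n$. As in [W2], we assume
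$$0,e_1,\dots,e_n\in P_i\quad\text{for every } i. \tag{$*$}$$
Call $E$ *linear* if every $P_i$ equals $\{0,e_1,\dots,e_n\}$.

For $a=(a_{im})$, let $C_a\subset X$ be the common zero set of the sections $l_i$. Write $l_i=b_i-f_i$ with $b_i=a_{i0}$. Then $a=(F,b)$, where $F=(f_1,\dots,f_d)$ ranges over a vector space $\mathcal F$ of polynomial maps $\mathbb C^n\to\mathbb C^d$ containing all linear maps, and
$$C_a\cap\mathbb C^n=F^{-1}(b).$$

Let $\Omega$ be a nonempty connected open set of parameters, and let $U=\bigcup_{a\in\Omega}C_a$ be the $E$-concave open set it sweeps out. (In [W2], $\Omega$ is the dual set of $U$, taken there to be connected; see the remark in §4.) Let $V\subset U$ be a closed analytic hypersurface with no component in $D$. Let $\phi$ be a meromorphic $d$-form on $V$ that vanishes identically on no component.

Call $a=(F,b)\in\Omega$ *good* if $V\cap C_a$ consists of finitely many smooth points $p_1,\dots,p_N$ of $V\cap\mathbb C^n$, at which $\phi$ is holomorphic and nonzero and $F|_V$ is locally biholomorphic. Near a good parameter the $p_j$ are holomorphic in $a$, and
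$$\operatorname{Tr}\phi=\sum_j p_j^*\phi .$$
The trace is *rational in $b$* if, near good parameters, its coefficients are rational functions of $b$ for each fixed $F$.

### Previous results

For lines in projective space, $V$ and $\phi$ are algebraic if the trace vanishes (Lie, Darboux, Griffiths [G]), and more generally if it is rational in all the parameters (Henkin–Passare [HP]). Fabre [F1, F2] treated complete intersections and residual currents. Collion [C] treated algebraic traces on curves.

Weimann stated that rationality in $b$ alone is enough, first for lines [W1] and then in the setting above:

> **[W2, Theorem 4.1].** The trace is rational in $b$ if and only if $V=\widetilde V\cap U$ for an algebraic hypersurface $\widetilde V\subset X$ and $\phi$ extends to a rational form on $\widetilde V$.

His argument uses residue currents, Grothendieck residues, the duality theorem, and a propagation lemma [W2, §4.1]. That lemma asserts that $\operatorname{Tr}(h\phi)$ is then rational in $b$ for every polynomial $h$. I know of no other proof and of no earlier correction.

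### A counterexample

The quoted statement is false, so it cannot be proved as printed. In $\mathbb P^2$, let $U$ be swept out by the lines $x_2=b+sx_1$ with $(s,b)$ near $(0,1)$. Let $V$ be the part in $U$ of the three lines $x_1=tx_2$, for $t=-1,0,1$. On the line with index $t$, put
$$\phi=\gamma_t\,d\!\left(\frac{\log x_2}{x_2}\right),\qquad(\gamma_{-1},\gamma_0,\gamma_1)=(1,-2,1).$$
The intersection points have $x_2=b/(1-st)$. Since $\sum_t\gamma_t(1-st)=0$, the terms in $\log b$ cancel, and
$$\operatorname{Tr}\phi=-\,d\!\left(\frac{(1+s)\log(1+s)+(1-s)\log(1-s)}{b}\right).$$
This is rational in $b$, but $\phi$ is not rational. The faulty step is the propagation lemma: $\operatorname{Tr}(x_1^2\phi)$ contains the term $-2(1-s^2)^{-1}\log b\,db$. The example also contradicts the criterion of [W1].

### The result

**Theorem.**

**(a)** *If $V=\widetilde V\cap U$ with $\widetilde V$ algebraic, and $\phi$ extends rationally to $\widetilde V$, then $\operatorname{Tr}\phi$ is rational in $a$.*

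**(b)** *Suppose that $\operatorname{Tr}\phi$ is rational in $b$. Then $V=\widetilde V\cap U$ for an algebraic hypersurface $\widetilde V\subset X$. Moreover, $\phi$ extends to a rational form on $\widetilde V$, except possibly in the following case:*

> **(Ex)** *$E$ is linear, and $\widetilde V$ contains $n+1$ distinct hyperplanes through a common $(n-2)$-dimensional affine subspace of $\mathbb C^n$.*

**(c)** *For every pair $(E,\widetilde V)$ satisfying (Ex), with no component of $\widetilde V$ in $D$, there are $U$ and a nonrational $\phi$ on $\widetilde V\cap U$ whose trace is rational in $b$.*

**(d)** *If $\operatorname{Tr}\phi$ is rational in $a$, then $\phi$ extends rationally in case (Ex) too.*

Parts (a) and (b) prove Weimann's statement in full for every nonlinear $E$. Part (c) shows that the exception cannot be reduced. Part (d) is known from [HP], and we reprove it for completeness.

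The counterexamples, the exact exception and the method of proof are new. Instead of trying to prove that every $\operatorname{Tr}(h\phi)$ is rational, we allow logarithms. Only finitely many occur, and this alone makes $V$ algebraic. Moving $F$ then removes the logarithms from $\phi$. The tools are Lagrange interpolation, partial fractions and Euler's identity, together with the theorems of Sard and Remmert. We use no currents, multidimensional residues, duality theorem or earlier Abel-inverse theorem.

## 2. Four lemmas

**Lemma 1.**

1. *The good parameters form a dense open subset of $\Omega$.*
2. *Every irreducible component of $V$ meets every $C_a$ with $a\in\Omega$.*
3. *The set $C_{F,b}\cap D$ does not depend on $b$.*

*Proof.* By global generation, $I=\{(x,a)\in V\times\Omega:x\in C_a\}$ is an open subset of a vector bundle over $V$, and $\dim I=\dim\Omega$. The projection $\pi:I\to\Omega$ is proper, because $X$ is compact, $C_a\subset U$, and $V$ is closed in $U$.

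(1) The bad parameters are the image of a closed subset of $I$. This subset consists of critical points of $\pi$ and of the points lying over a nowhere dense analytic subset of $V$. Its image is closed, and has measure zero by Sard's theorem.

(2) Let $V'$ be a component. By Remmert's proper mapping theorem, the parameters $a$ with $C_a\cap V'\ne\emptyset$ form an analytic subset of $\Omega$. Take a smooth point $x$ of $V'\cap\mathbb C^n$ and a curve $C_a$ through it, with $a\in\Omega$. Adding to the $l_i$ small affine functions vanishing at $x$ makes $C_a$ transverse to $V'$ at $x$. All nearby curves then meet $V'$. So the analytic subset has an interior point, and it equals $\Omega$.

(3) A component of $D$ corresponds to a ray of the fan outside the positive orthant, so some $x_k$ has a pole along it. By $(*)$, the function $x_k$ is the quotient of the two sections of $L_i$ represented by $x_k$ and $1$. Hence the section represented by $1$ vanishes on $D$. ∎

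Put $K=\mathbb C(b)$. In the next two lemmas, $Q_1,\dots,Q_r\in\mathbb C[b]$ are irreducible, pairwise nonproportional, and without zeros on a ball $\Delta$. On $\Delta$ put
$$\ell_0=1,\qquad \ell_\nu=\log Q_\nu\quad(1\le\nu\le r).$$

**Lemma 2.** *Let $u$ be holomorphic on $\Delta$. If all its partial derivatives of some order $k$ lie in $R=\mathbb C[b,1/(Q_1\cdots Q_r)]$, then $u\in\sum_{\nu=0}^rK\ell_\nu$.*

*Proof.* The case $k=0$ is trivial. The case $k=1$ is classical (see [CCW, Theorem 3.1]), and goes as follows. Since $du$ is closed, its integral over a small loop around a general point of $\{Q_\nu=0\}$ is a constant $2\pi i\gamma_\nu$. So $w=u-\sum_{\nu\ge1}\gamma_\nu\ell_\nu$ has a rational differential without residues. By partial fractions in $b_d$, we can subtract an element of $K$ to make $w$ independent of $b_d$. Repeating this with the other variables gives $w\in K$.

For $k>1$, consider the Taylor polynomial
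$$T(b,z)=\sum_{|\beta|<k}\partial^\beta u(b)\frac{(z-b)^\beta}{\beta!}.$$
Its derivatives telescope:
$$\partial_{b_i}T=\sum_{|\beta|=k-1}\partial_{b_i}\partial^\beta u(b)\frac{(z-b)^\beta}{\beta!}\in R[z].$$
Apply the case $k=1$ to each coefficient of $T$ as a polynomial in $z$, and then set $z=b$. ∎

**Lemma 3.** *Let $Y$ be an irreducible affine variety and $F:Y\to\mathbb C^d$ a finite surjective morphism. At a smooth point of $Y$ lying over $\Delta$, consider a germ*
$$\psi=\sum_{\nu=0}^r(\ell_\nu\circ F)\,\psi_\nu ,$$
*where the $\psi_\nu$ are rational functions, or rational forms, on $Y$. Then the branch locus*
$$B(\psi)=\bigcup_{\nu\ge1,\ \psi_\nu\ne0}\{Q_\nu\circ F=0\}\subset Y$$
*depends only on $\psi$, and not on $F$, the $Q_\nu$ or the $\psi_\nu$. In particular, if $\psi$ is rational then $\psi_1=\dots=\psi_r=0$.*

*Proof.* Consider any expression $\chi=\chi_0+\sum_\mu\chi_\mu\log q_\mu$ with $\chi_\mu$ and $q_\mu$ rational. For a prime divisor $Z$ of the normalization of $Y$, put
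$$\operatorname{var}_Z\chi=\sum_\mu\operatorname{ord}_Z(q_\mu)\,\chi_\mu .$$
Continue $\chi$ along a path to a point near a general point of $Z$, circle $Z$ once, and return along the same path. This adds $2\pi i\operatorname{var}_Z\chi$ to $\chi$. So $\operatorname{var}_Z\chi$ depends only on the germ $\chi$.

Since $F$ is finite, at most one $Q_\nu\circ F$ vanishes on a given $Z$. Hence $B(\psi)$ is the image in $Y$ of the union of the $Z$ with $\operatorname{var}_Z\psi\ne0$. The last assertion follows because each set $\{Q_\nu\circ F=0\}$ is nonempty. ∎

**Lemma 4.** *Let $Y\subset\mathbb C^n$ be an irreducible algebraic hypersurface, and $B\subset Y$ a nonempty algebraic subset of dimension $n-2$. Suppose that $B$ is a union of fibres of $F|_Y$ for every $F$ in a nonempty open set $S\subset\mathcal F$. Then $Y$ is a hyperplane, and every $F\in\mathcal F$ is affine on $Y$. If $E$ is not linear, then $Y$ has the form $\{x_k=\mathrm{const}\}$.*

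*Proof.* Let $z\in B$. The set of $F\in\mathcal F$ with $F(z)\in F(Y\setminus B)$ is constructible and misses $S$, so it has empty interior. Let $w\notin B$ be a smooth point of $Y$, and put $v=w-z$. The implicit function theorem gives:
$$\text{if }F\in\mathcal F\text{ and }F(w)=F(z),\text{ then }dF\text{ is not injective on }T_wY. \tag{1}$$

First take $F$ linear with kernel $\mathbb Cv$. Then (1) says that $w-z\in T_wY$. This holds for all such $w$, so $Y$ is a cone with vertex $z$, for every $z\in B$. Now fix $w$. The lines joining $w$ to $B$ lie in $Y$, and hence in its tangent hyperplane at $w$. They sweep out a set of dimension $n-1$, so $Y$ is that hyperplane.

Next let $f=x^m$ with $0\ne m\in P_i$. Choose a linear form $\lambda$ with $\lambda(v)=f(w)-f(z)$. Take $F$ with $i$-th component $f-\lambda$, and with the other components linear forms whose common kernel on $T_wY$ is $\mathbb Cv$. Then (1) gives
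$$df_w(w-z)=f(w)-f(z).$$
By Euler's identity, $f$ is affine on $Y$. If $|m|\ge2$, this forces one of the factors $x_k$ of $x^m$ to be constant on $Y$. ∎

## 3. Proof of (a) and (b)

We may assume $V\neq\emptyset$. We work on a product of balls $S\times\Delta\subset\mathcal F\times\mathbb C^d$ consisting of good parameters, and pass to smaller such products when needed.

### Step 1. Moments

At the point $p_j(a)$, write $\phi=c_j(a)\,df_1\wedge\dots\wedge df_d$. Then $c_j\ne0$. For a polynomial $h$, define the moment
$$u(h)=\sum_jc_j\,h(p_j).$$
Differentiating $l_i(p_j(a))=0$ shows that $df_i$ pulls back to $\sum_mp_j^m\,da_{im}$. Therefore
$$\operatorname{Tr}(h\phi)=\sum_{m_1\in P_1,\dots,m_d\in P_d}u(x^{m_1+\dots+m_d}h)\,da_{1m_1}\wedge\dots\wedge da_{dm_d}. \tag{2}$$

If $V$ and $\phi$ are algebraic as in (a), each $u(h)$ is a symmetric rational expression in all the solutions $p_j$ of an algebraic system over $\mathbb C(a)$. So it is rational in $a$, which proves (a).

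In general, the form (2) is closed, because $h\phi$ is holomorphic of top degree. For $0\neq m\in P_i$, the coefficient of $da_{im}\wedge db_1\wedge\dots\wedge db_d$ in its differential gives the known identity [F2, W2]
$$\partial_{b_i}u(x^mh)=\partial_{a_{im}}u(h). \tag{3}$$

We recover the weights from the moments by Lagrange interpolation, an idea also used in [W1, W2]. Choose a linear form $y$ such that the values $y_j=y(p_j)$ are distinct. Put
$$\Pi(T)=\prod_j(T-y_j),\qquad \frac{\Pi(T)-\Pi(t)}{T-t}=\sum_k\Lambda_k(T)\,t^k .$$
Since $\sum_k\Lambda_k(y_j)y_i^k=\delta_{ij}\Pi'(y_j)$, we have
$$c_j\,h(p_j)=\sum_k\frac{\Lambda_k(y_j)}{\Pi'(y_j)}\,u(y^kh). \tag{4}$$

From now on, assume that the trace is rational in $b$. By (2) and $(*)$,
$$u(h)\text{ is rational in }b\text{ whenever }\deg h\le d. \tag{5}$$

### Step 2. Finitely many logarithms suffice

We first show that $u(1)=A/Q$ with $A,Q\in\mathcal O(S)[b]$, by a standard argument (cf. [BM, Ch. IX]). For each $k$, consider the functions $b^\beta$ and $b^\beta u(1)$ with $|\beta|\le k$. For a given $F$, they are linearly dependent exactly when all maximal minors of the matrix of their Taylor coefficients in $b$ vanish. This defines an analytic subset of $S$. These countably many subsets cover $S$, so one of them equals $S$. The corresponding matrix then has a nonzero kernel vector over $\mathcal O(S)$, which gives $A$ and $Q\ne0$.

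Shrink $S\times\Delta$ so that $Q$ has no zero on it. Let $h$ be a monomial of degree $k$. Apply (3) $k$ times, with $m\in\{e_1,\dots,e_n\}$. This shows that every $b$-derivative of $u(h)$ of order $k$ equals an $F$-derivative of $u(1)$ of order $k$. It therefore lies in $\mathcal O(S)[b,1/Q]$.

Now fix any $F\in S$, and let $Q_1,\dots,Q_r$ be the distinct irreducible factors of $Q(F,\cdot)$. Lemma 2 gives
$$u(h)\in K\ell_0+\dots+K\ell_r\quad\text{for every polynomial }h. \tag{6}$$
The functions $\ell_\nu$ depend on $F$ but not on $h$.

### Step 3. The germs of $V$ are algebraic

Keep $F$ fixed. By (4) and (6), the space $c_jK[p_j]$ lies in the $K$-span of the finitely many functions $\ell_\nu\Lambda_k(y_j)/\Pi'(y_j)$. So $K[p_j]$ is finite-dimensional over $K$, and the $n$ coordinates of $p_j$ are algebraic over $K$.

Since $K$ has transcendence degree $n-1$, these coordinates satisfy a polynomial relation over $\mathbb C$. The map $b\mapsto p_j$ parametrizes an open piece of $V$. Hence the connected open piece $p_j(S\times\Delta)$ of $V$ lies in an irreducible algebraic hypersurface $Y_j\subset\mathbb C^n$. The $Y_j$ need not be distinct. Put $W=\bigcup_jY_j$, and let $\widetilde V$ be its closure in $X$.

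### Step 4. The equality $V=\widetilde V\cap U$, and a formula for $\phi$

By Lemma 1(1), applied without a form, we may assume that $S\times\Delta$ is also good for $\widetilde V\cap U$. Write
$$\widetilde V\cap C_a=\{p_1,\dots,p_M\},\qquad M\ge N.$$
Put $c_j=0$ for $j>N$. This leaves the moments unchanged.

Fix $F\in S$. By Lemma 1(3), $C_{F,b}$ misses $\widetilde V\cap D$ for every $b\in\mathbb C^d$. So the graph of $F|_W$ is closed in $\widetilde V\times\mathbb C^d$. Thus $F:W\to\mathbb C^d$ is proper, hence finite, and it is surjective on each component.

Apply (4) to all $M$ points, with $h=1$ and with $y$ separating these points. They form a full fibre of $F|_W$, so $\Pi$ and the $\Lambda_k$ now have coefficients in $K$. By (6), $u(y^k)=\sum_\nu\rho_{k\nu}\ell_\nu$ with $\rho_{k\nu}\in K$. Substituting $b=F(x)$ in $\sum_k\rho_{k\nu}\Lambda_k(y)/\Pi'(y)$ gives a rational function $g_\nu$ on $W$, and
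$$c_j=\sum_{\nu=0}^rg_\nu(p_j)\,\ell_\nu\qquad(1\le j\le M). \tag{7}$$

Suppose that $j>N$. Then $c_j=0$, so by Lemma 3 all the $g_\nu$ vanish on the component of $W$ through $p_j$. That component is $Y_i$ for some $i\le N$. Then (7) gives $c_i=0$, a contradiction. Hence $M=N$.

The sets $V$ and $\widetilde V\cap U$ therefore meet $C_a$ in the same points, and coincide near those points. By Lemma 1(2), every component of either set passes through one of them. Hence $V=\widetilde V\cap U$.

Finally, (7) says that on each $p_j(F,\Delta)$,
$$\phi=\sum_{\nu=0}^r(\ell_\nu\circ F)\,g_\nu\,df_1\wedge\dots\wedge df_d . \tag{8}$$

### Step 5. Removing the logarithms

Let $\alpha$ be the centre of $S\times\Delta$, and let $\phi_j$ be the germ of $\phi$ at $p_j(\alpha)$. Shrink $S$ about its centre so that $p_j(\alpha)\in p_j(F,\Delta)$ for all $j$ and all $F\in S$. Then (8) represents the same germ $\phi_j$ for every $F\in S$.

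By Lemma 3, the branch locus $B_j=B(\phi_j)\subset Y_j$ does not depend on $F$. By its definition, it is a union of fibres of $F|_{Y_j}$ for every $F\in S$. So Lemma 4 applies whenever $B_j\ne\emptyset$.

Put $B=\bigcup_jB_j$. If $B=\emptyset$, then $g_1=\dots=g_r=0$. In that case $\phi$ equals the rational form $g_0\,df_1\wedge\dots\wedge df_d$ near the $p_j$, and hence on all of $V$ by Lemma 1(2).

Otherwise, let $z\in B$. Choose $F\in S$ with
$$F^{-1}(F(z))\cap B=\{z\}. \tag{9}$$
This is possible because $\dim B=d-1$, while for $w\ne z$ the equation $F(w)=F(z)$ imposes $d$ independent linear conditions on $F$.

Since $z\in B$, there is $\nu\ge1$ such that $Q_\nu(F(z))=0$ and the set $J=\{j:g_\nu|_{Y_j}\ne0\}$ is nonempty. By (7), the coefficient of $\ell_\nu$ in $u(h)$ is $\sum_jh(p_j)g_\nu(p_j)\in K$. So (5) and Lemma 3, applied on $\mathbb C^d$, give
$$\sum_{j\in J}h(p_j)\,g_\nu(p_j)=0\qquad(\deg h\le d).$$
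Evaluate this at a general $b$. If $|J|\le d+1$, a product of at most $d$ affine functions vanishes at all but exactly one of these points, which is a contradiction. Thus $|J|\ge d+2=n+1$.

For $j\in J$ we have $B_j\ne\emptyset$. By Lemma 4, $Y_j$ is a hyperplane, and the surjection $F:Y_j\to\mathbb C^d$ is affine, hence bijective. Each of these hyperplanes thus contains only one point of $C_a$, so they are distinct. The point of $Y_j$ over $F(z)$ lies in $B_j$, and so equals $z$ by (9).

Therefore every $z\in B$ lies on $n+1$ distinct hyperplanes $Y_j$ with $B_j\neq\emptyset$.

If $E$ is not linear, these hyperplanes have the form $\{x_k=\mathrm{const}\}$ by Lemma 4. Only $n$ such hyperplanes pass through $z$, so $E$ must be linear.

Finally, $B$ has dimension $n-2$ and is covered by finitely many intersections of $n+1$ distinct hyperplanes of $W$. One of these intersections has dimension $n-2$. This is case (Ex), and (b) is proved. ∎

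## 4. The exceptional case

This section is not needed for (a) and (b).

### Proof of (c)

Write the $n+1$ hyperplanes as $H_j=\{\eta=t_j\xi\}$ for $0\le j\le n$, where $\xi$ and $\eta$ are affine functions. Put $G=\prod_j(\eta-t_j\xi)$. Define a rational form $\omega$ on $\{G=0\}$ by
$$dG\wedge\omega=dx_1\wedge\dots\wedge dx_n .$$

Let $\Omega$ be a small ball around a general parameter. Then $V=\widetilde V\cap U$ consists of small disjoint pieces. On the pieces lying in the $H_j$, put $\phi=(\log\xi)\,\omega$, with any branches of the logarithm. This form is not rational. On the other components of $\widetilde V$, take nonzero rational forms. They contribute a rational trace by (a), so we ignore them.

Let $p_j=H_j\cap C_a$, which is an affine function of $b$. Let $v=v(F)$ be the direction vector of the line $C_a$, normalized by
$$dg\wedge df_1\wedge\dots\wedge df_d=(\partial_vg)\,dx_1\wedge\dots\wedge dx_n\quad\text{for all }g.$$
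The weight of $\omega$ at $p_j$ is then $1/\partial_vG(p_j)$. Since $G$ has degree $n+1$ on the line, Lagrange interpolation gives
$$\sum_j\frac{h(p_j)}{\partial_vG(p_j)}=0\qquad(\deg h\le n-1).$$
For such $h$, the moment of $\phi$ is therefore
$$u(h)=\sum_j\bigl(\log\xi(p_j)-\log\xi(p_0)\bigr)\frac{h(p_j)}{\partial_vG(p_j)}.$$

The function $(\partial_v\eta)\xi-(\partial_v\xi)\eta$ is constant on the line, and at $p_j$ it equals $(\partial_v\eta-t_j\partial_v\xi)\,\xi(p_j)$. So $\xi(p_j)/\xi(p_0)$ depends only on $F$, and $u(h)$ is rational in $b$. Since $E$ is linear, (2) shows that these moments include all the coefficients of the trace. ∎

### Proof of (d)

Here $E$ is linear, and we keep the notation of Step 5. On the components with $B_j=\emptyset$ the form $\phi$ is rational, so by (a) we may discard them. The remaining $Y_j$ are distinct hyperplanes, which we now regard as hyperplanes of $\mathbb P^n$. The $p_j$ are rational maps on the Grassmannian of lines, and $\sum_jp_j^*\phi_j$ is rational.

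For an irreducible $Z\subset\mathbb P^n$ of codimension two, put $\omega_{j,Z}=\operatorname{var}_Z\phi_j$ if $Z\subset Y_j$, and $\omega_{j,Z}=0$ otherwise. Let $Z^*$ be the irreducible divisor of lines meeting $Z$. The map $p_j$ is a submersion at a general point of $Z^*$. It maps $Z^*$ dominantly to $Z$ if $Z\subset Y_j$, and dominantly to $Y_j$ otherwise. Applying $\operatorname{var}_{Z^*}$ to the trace therefore gives
$$\sum_jp_j^*\omega_{j,Z}=0 .$$

Suppose that $\omega_{j,Z}$ has a pole along some $Z'\ne Z$. Then $p_j^*\omega_{j,Z}$ has a pole along $Z'^*$, and so does a second term of the sum. Two distinct hyperplanes would then contain both $Z$ and $Z'$, which is impossible. So $\omega_{j,Z}$ has no pole outside $Z$.

Principal divisors on $Y_j\simeq\mathbb P^d$ have degree zero, so
$$\sum_Z(\deg Z)\,\omega_{j,Z}=0.$$
Hence $\omega_{j,Z}$ has no pole along $Z$ either. It is a holomorphic $d$-form on $\mathbb P^d$, so it vanishes. Thus every $B_j$ is empty, and $\phi$ is rational. ∎

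**Remark (connectedness).** It is asserted in [W2, §2.3] that the dual set $\{a:C_a\subset U\}$ is connected whenever $U$ is. This is not automatic, and connectedness of the parameter set is needed.

Let $U=U_1\cup U_2\subset\mathbb P^2$ be the union of thin neighbourhoods of two nonparallel lines. Let $V=L\cap U_1$ for a general third line $L$, with a nonzero rational form on it. The trace is rational for lines near the first line and zero for lines near the second. Yet $V$ is not of the form $\widetilde V\cap U$. For an arbitrary $E$-concave open set, the Theorem applies separately to each component of its dual set.
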